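# Maximum Entropy Knockoffs Are Near-Optimal for Every Response

Claude

*Autonomous unpublished manuscript*

## Abstract

A user of model-X knockoffs must choose among many valid knockoff distributions without knowing how the response depends on the features. Spector and Janson (2022) showed that the traditional SDP choice can be powerless, and proposed minimum variance-based reconstructability (MVR) and maximum entropy (ME) knockoffs as better heuristics. We prove that ME knockoffs are near-optimal without any model for the response. Take Gaussian features with any nonsingular covariance, any Gaussian knockoffs and any feature statistic, and let $\pi$ be the resulting power at false discovery rate level $q$. After a screening step, ME knockoffs with $C$ times as many observations admit a statistic with power at least $\max\{(1-q)\pi,\,2\pi-1\}-\varepsilon$. This holds simultaneously for all responses with at least $C$ non-nulls, and $C$ depends only on $\varepsilon$ and $q$. No such guarantee holds for MVR or SDP knockoffs. The proof rests on a comparison theorem: knockoffs from which the features are hard to reconstruct can emulate other knockoffs, whatever the response. We also prove near-optimality results for non-Gaussian graphical models with arbitrary responses, and for general designs with linear responses.

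## 1 Introduction

Model-X knockoffs (Candès et al., 2018) selects variables with finite-sample control of the false discovery rate (FDR) when the law of the features $X=(X_1,\dots,X_p)$ is known. The guarantee holds for every response $Y$, every feature statistic and every valid way of generating knockoffs. Power, however, depends heavily on how the knockoffs are generated.

Spector and Janson (2022) showed that SDP knockoffs, which minimize the correlations between features and their knockoffs, can have no power in easy problems. They proposed instead to make each feature hard to reconstruct from the other variables, and studied two versions of this idea, MVR and ME. Their power theory for the proposal concerns least squares in low-dimensional Gaussian linear models. They left open which version is preferable, whether other criteria do better, and how to treat non-Gaussian features.

Behind these questions lies a more basic one. *Is there a single way to generate knockoffs that is nearly as good as any other, whatever the response?* Among Gaussian knockoffs we show that there is, up to a constant factor in the sample size.

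### 1.1 Contribution

**Reconstructability controls power for every response.** Theorem 2.2 compares two Gaussian knockoff constructions through one matrix inequality. When it holds, any statistic for the first construction can be converted into a comparably powerful statistic for the second. The conversion does not depend on the law of the response.

**ME knockoffs are near-optimal, while MVR and SDP knockoffs are not.**

- With screening, ME knockoffs nearly match every Gaussian knockoff procedure using a constant multiple of its sample size (Theorem 3.2). The constant does not depend on the dimension, covariance, sparsity, signal strength or response.
- Without screening, slightly shrunken ME knockoffs do so with a further factor $\log(ep/k)$, where $k$ is the number of non-nulls, outside a small fixed set of features (Theorem 3.3).
- For any sample size $N$, there is a linear model in which ME knockoffs have power near one from $2p+2$ observations, while MVR and SDP knockoffs have power $O(1/p)$ from $N$ observations, for every statistic and screening rule (Proposition 3.4).

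**Near-optimal knockoffs exist beyond Gaussian designs.** Here the competitor may use any valid knockoffs.

- For graphical models with small chromatic number, resampling one color class at a time is near-optimal for every response (Theorem 4.1).
- For general designs with linear responses, it is near-optimal to maximize the *geometric* mean of the conditional variances (Theorem 4.3). MVR maximizes their harmonic mean.

These results compare knockoff constructions when each may be paired with a suitable statistic. Our constants are large, and the statistic behind the model-free results takes exponential time to compute.

### 1.2 Notation

Write $[p]=\{1,\dots,p\}$. A single observation $X$ is a row vector, and bold symbols such as $\mathbf X$ and $\mathbf y$ collect independent observations. The columns inside and outside a set $J$ are $X_J$ and $X_{-J}$. For a diagonal matrix $S=\mathrm{diag}(s)$, we let $S_A$ be $S$ with the entries outside $A$ set to zero. We write $\preccurlyeq$ for the semidefinite order, $\triangle$ for symmetric difference, and $x^+=\max(x,0)$.

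A *response* is any conditional law of $Y$ given $X$. Its nulls are $\mathcal H_0=\{j: X_j\perp\!\!\!\perp Y\mid X_{-j}\}$, its non-nulls form the complement $\mathcal H_1$, and $k=|\mathcal H_1|$.

### 1.3 Review of model-X knockoffs

*Step 1: Knockoffs.* Valid knockoffs $\tilde X$ are independent of $Y$ given $X$, and the law of $[X,\tilde X]$ is unchanged when any $X_j$ is swapped with $\tilde X_j$. Let $X\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$. Gaussian knockoffs are indexed by diagonal matrices with $0\preccurlyeq S\preccurlyeq2\Sigma$, which we call *feasible*. They are generated from an independent $U\sim\mathcal N(0,I_p)$ by

$$\tilde X=X(I-\Sigma^{-1}S)+U\,V(S)^{1/2},\qquad V(S)=2S-S\Sigma^{-1}S=\mathrm{Cov}(X\mid\tilde X).\tag{1}$$

The vectors $Z=(X+\tilde X)/2$ and $D=(X-\tilde X)/2$ are independent, and $D\sim\mathcal N(0,S/2)$.

For standardized features, SDP knockoffs minimize $\sum_j|1-s_j|$, and MVR knockoffs minimize $\sum_j1/\mathrm{Var}(X_j\mid X_{-j},\tilde X)$. The ME matrix $S_{\mathrm{ME}}$ maximizes $\log\det S+\log\det(2\Sigma-S)$.

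*Step 2: Feature statistics.* A feature statistic $W=w([\mathbf X,\tilde{\mathbf X}],\mathbf y)\in\mathbb R^p$ has the property that swapping a set of features with their knockoffs flips the signs of exactly those coordinates. For randomized statistics we require this in distribution given the data.

*Step 3: Selection.* The filter selects $\hat S=\{j:W_j\ge T\}$, where $T$ is the smallest nonzero value $\tau$ among the $|W_j|$ with

$$1+\#\{j:W_j\le-\tau\}\le q\,\#\{j:W_j\ge\tau\},\tag{2}$$

and $T=\infty$ if there is none. The law of the data is invariant under swaps of null features. The null signs are therefore independent fair coins given $|W|$, and the FDR is at most $q$ (Barber and Candès, 2015; Candès et al., 2018).

Power means $\mathbb E|\hat S\cap\mathcal H_1|/k$. Throughout, $q\in(0,1/2]$ and $\varepsilon\in(0,1)$.

### 1.4 Related literature

Gimenez and Zou (2019) introduced Gaussian ME knockoffs to avoid the zero entries of the SDP solution. The reconstructability principle is due to Spector and Janson (2022), which is the closest work to ours.

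Most power analyses fix a linear model and a statistic. Fan et al. (2020) and Liu and Rigollet (2019) give conditions for the consistency of lasso-based knockoffs. Wang and Janson (2022) compute asymptotic power for independent features, and Ke et al. (2024) compare constructions on block-diagonal designs. Li and Fithian (2021) bound the power of all fixed-X knockoff methods from above. Katsevich and Ramdas (2022) and Spector and Fithian (2022) optimize the statistic for *given* knockoffs, and we adopt the latter's view of a statistic as a guess at which member of each pair is real. To our knowledge, no construction has previously been shown to compete with all others over arbitrary covariances and responses.

Screening on part of the data before building knockoffs goes back to Barber and Candès (2019); see Freestone et al. (2026) for a recent variant. We also borrow four ideas from other areas:

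- proportional fairness of logarithmic objectives (Nash, 1950; Kelly et al., 1998);
- expansion of small sets via hypercontractivity (Nelson, 1973; see O'Donnell, 2014);
- estimation by pairwise tests (Le Cam, 1973; Birgé, 1983);
- restricted invertibility (Bourgain and Tzafriri, 1987; Spielman and Srivastava, 2012).

### 1.5 Outline

Section 2 states the comparison theorem, and Section 3 treats ME, MVR and SDP knockoffs. Both sections assume Gaussian features. Section 4 turns to other designs. All proofs are in the appendices.

## 2 Reconstructability controls power for every response

### 2.1 Measuring a procedure by its votes

Fix a knockoff procedure that uses $n$ observations, which we call the *competitor*. Define its *vote* on feature $j$, and the expected vote, by

$$\sigma_j=\mathrm{sign}(W_j)\,\mathbb I(|W_j|\ge T),\qquad \mu_j=\mathbb E\sigma_j .$$

A powerful procedure must have large expected votes. Put

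$$\varphi(\pi)=\max\{(1-q)\pi,\ 2\pi-1\}.$$

**Lemma 2.1.** *If the competitor has power $\pi$, then $\sum_{j\in\mathcal H_1}\mu_j\ge k\varphi(\pi)-4$.*

The gap between $\varphi(\pi)$ and $\pi$ is at most $q\pi$, and it vanishes as $\pi\to1$. It arises because about a fraction $q$ of a filter's selections can be due to luck. We do not try to reproduce those.

### 2.2 The comparison theorem

Let the competitor use the matrix $S$, and let $X^*$ be knockoffs generated with another matrix $S^*$. We compare the separation $S$ achieved by the competitor with $V(S^*)$, the covariance of the part of $X$ that cannot be reconstructed from $X^*$.

**Theorem 2.2.** *Let $S$ and $S^*$ be feasible with $S^*\prec2\Sigma$, and let $\mathcal M=\{j:s_j^*>0\}$. Suppose that for some $A\subset\mathcal M$ and $t\ge2$,*

$$S_A\preccurlyeq t\,V(S^*).\tag{3}$$

*Fix $\delta\in(0,1/2]$ and an integer $r\ge3/\delta^3$, and set*

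$$\Lambda=\log\big(e\max\{|\mathcal M|/r,\,1\}\big),\qquad R=\lceil96\,t\Lambda/\delta^3\rceil .$$

*For every statistic $w$ used with $S$ on $n$ observations, there is a statistic $w^*$ used with $S^*$ on $Rn$ observations whose selection $\hat S^*$ satisfies*

$$\mathbb E|\hat S^*\cap\mathcal H_1|\ \ge\sum_{j\in A\cap\mathcal H_1}\mu_j^+-\frac{5\delta r}{q}\tag{4}$$

*for every response with $|\mathcal H_1\cap\mathcal M|\le r$.*

The response may be discontinuous or noiseless, and may involve interactions of any order. The statistic $w$ is a black box and may encode any prior knowledge.

### 2.3 Why the comparison holds

Each choice of one column from every pair $\{\mathbf X_j,\mathbf X_j^*\}$ gives a candidate design matrix. We run the competitor on $R$ blocks of rows of each candidate, and flag the features that receive consistently positive votes. Flags alone do not identify the true design, because a knockoff that resembles its feature will be flagged too.

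However, for any fixed $\mathbf y$, the designs on which many features of a given set are flagged have exponentially small Gaussian measure. This follows from the sign-flip property of $w$ alone. Condition (3) says that replacing features by their knockoffs adds enough fresh noise for hypercontractivity to apply to this small set. We use this to build a score that is larger at the true design than at the swapped one, with exponentially high probability. The bound holds for *every* value of the true design and of $\mathbf y$, which is why the response is irrelevant. A tournament among the candidates then labels almost all flagged features correctly.

## 3 Maximum entropy knockoffs are near-optimal

### 3.1 ME knockoffs are proportionally fair

The constraint $S\preccurlyeq2\Sigma$ makes the features share a budget. One might expect every allocation to be far inferior to some other allocation on many features. The ME allocation is not.

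**Lemma 3.1.** *Let $X^*$ be ME knockoffs, with $S_{\mathrm{ME}}=\mathrm{diag}(s^*)$. Then $\mathrm{Var}(X_j\mid X_{-j},X^*)=s_j^*$ for all $j$, and every feasible $S$ satisfies*

$$\frac1p\sum_{j=1}^p\frac{s_j}{s_j^*}\le2.\tag{5}$$

Thus no competitor has $s_j>2s_j^*/\varepsilon$ on more than $\varepsilon p$ features.

### 3.2 Main results

A competitor that knows where the non-nulls are can spend its whole budget on them. To compete with it, we allow a preliminary screening step.

**Definition 3.1 (Screened filter).** Fix a rule such as ME, MVR or SDP. For $F\subset[p]$, let $S^F$ be the result of applying the rule to $\Sigma^F=\mathrm{Cov}(X_F\mid X_{-F})$, padded with zeros. A *screened filter* uses some of the observations to choose sets $A\subset F$ and a feature statistic. It then runs the knockoff filter on the other observations with the matrix $(S^F)_A$.

This matrix is feasible for $\Sigma$, so a screened filter controls the FDR for the original $p$ hypotheses. The ordinary filter is the case $A=F=[p]$.

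**Theorem 3.2.** *There is a constant $C=O((\varepsilon q)^{-7})$, depending only on $\varepsilon$ and $q$, with the following property. For every $\Sigma$, every feasible $S$ and every statistic $w$ on $n$ observations, there is a screened ME filter on at most $Cn$ observations such that, for every response with at least $C$ non-nulls,*

$$\mathrm{Power}(\mathrm{ME})\ \ge\ \varphi\big(\mathrm{Power}(S,w)\big)-\varepsilon .$$

In particular, suppose that some Gaussian knockoff procedure has power tending to one along a sequence of problems with $k\to\infty$. Then so does a screened ME filter with $N$ observations, provided only that $N/n\to\infty$.

Without screening, we give up a small set of features and pay a logarithm for locating the non-nulls.

**Theorem 3.3.** *Fix $\gamma\in(0,1)$. There is a constant $C=C(\varepsilon,q,\gamma)$ with the following property. For every $\Sigma$ and feasible $S$, there is a set $B$ of at most $\varepsilon p$ features such that, for every $w$ on $n$ observations and every $k$ with $C\le k\le p$, some statistic $w^*$ on at most $Cn\log(ep/k)$ observations satisfies*

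$$\mathrm{Power}(\gamma S_{\mathrm{ME}},w^*)\ \ge\ \varphi\big(\mathrm{Power}(S,w)\big)-\varepsilon-\frac{|B\cap\mathcal H_1|}{k}$$

*for every response with $k$ non-nulls.*

One may take $\gamma=0.99$. The last term has mean at most $\varepsilon$ when the non-nulls are placed uniformly at random. The logarithm is bounded when a fixed fraction of the features are non-null.

### 3.3 MVR and SDP knockoffs are not near-optimal

Screening and a free choice of statistic do not rescue the other two rules.

**Proposition 3.4.** *For every even $p\ge1/q$ and every $N$, there is a Gaussian design and a Gaussian linear model with $p$ non-nulls such that:*

1. *the ordinary ME filter with least squares statistics has power at least $1-1/p$ from $2p+2$ observations;*
2. *every screened MVR or SDP filter on at most $N$ observations has power at most $35/p$, even if its matrix is multiplied by any $\gamma\in(0,1]$.*

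In the example, SDP spends the budget on the two features that are cheapest to separate from their knockoffs. MVR starves all but the two most expensive. This is consistent with the theorem of Spector and Janson (2022) that MVR minimizes total least squares error, since two features dominate that error. The example is extreme, and their simulations show that MVR and ME perform alike on many designs.

## 4 Near-optimal knockoffs for non-Gaussian designs

In this section the competitor may use any valid knockoff law.

### 4.1 Graphical models

Suppose that $[p]$ is partitioned into classes $C_1,\dots,C_\chi$, and that the features in each class are conditionally independent given the features outside it. A proper coloring of a Markov random field gives such a partition.

*Blocked knockoffs* divide the observations into $\chi$ equal groups. In group $c$, the knockoffs of $X_{C_c}$ are a fresh draw from its law given $X_{-C_c}$, and all other knockoffs equal their features. Constructions of this kind appear in Huang and Janson (2020) and Bates et al. (2021).

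**Theorem 4.1.** *There is a constant $C=C(\varepsilon,q)$ with the following property. For every such design, every competitor on $n$ observations and every $k$ with $C\chi\le k\le p$, blocked knockoffs on at most $C\chi n\log(ep/k)$ observations admit a statistic with power at least $\varphi(\pi)-\varepsilon$ for every response with $k$ non-nulls. Here $\pi$ is the competitor's power for that response.*

This covers the three non-Gaussian designs simulated by Spector and Janson (2022). Their Markov chain and Gibbs grid have $\chi=2$, and their block design has $\chi=5$.

### 4.2 General designs

Now assume only that $X$ has finite second moments and that $\mathbb E\,\mathrm{Var}(X_j\mid X_{-j})>0$ for all $j$. For a valid joint law $Q$ of $(X,\tilde X)$, define

$$s_j(Q)=\tfrac12\mathbb E(X_j-\tilde X_j)^2,\qquad v_j(Q)=\mathbb E\,\mathrm{Var}(X_j\mid X_{-j},\tilde X).$$

**Lemma 4.2.** *Some valid law $Q^*$ maximizes $\sum_j\log v_j(Q)$. For every valid $Q$,*

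$$\frac1p\sum_{j=1}^p\frac{s_j(Q)}{v_j(Q^*)}\le2.\tag{6}$$

Write $X^*$ for knockoffs drawn from $Q^*$, and define the residuals

$$\xi_j=X_j-\mathbb E[X_j\mid X_{-j},X^*],\qquad \xi_j^*=X_j^*-\mathbb E[X_j^*\mid X,X^*_{-j}].$$

Call the model $Y\mid X\sim\mathcal N(X\beta,1)$ *$\kappa$-bounded* if $\mathbb E(Y\xi_j)^2$ and $\mathbb E(Y\xi_j^*)^2$ are at most $\kappa v_j(Q^*)$ for all $j$. For example, $\kappa=1+b^2$ works if $|X\beta|\le b$.

**Theorem 4.3.** *There is a constant $C=C(\varepsilon,q)$ with the following property. Let $Q^*$ satisfy (6) and let $\kappa\ge1$. For every competitor on $n$ observations, there is a set $B$ of at most $\varepsilon p$ features and a $Q^*$-knockoff filter, whose statistic is chosen on a preliminary sample, that uses at most $C\kappa n$ observations in total and has power at least*

$$\varphi(\pi)-\varepsilon-|B\cap\mathcal H_1|/k$$

*in every $\kappa$-bounded linear model with $k\ge C$. Here $\pi$ is the competitor's power in that model.*

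For Gaussian features, $\mathrm{diag}(s(Q))$ is feasible for every valid $Q$. ME knockoffs therefore satisfy (6), and Theorem 4.3 applies to them with $\kappa=3\mathrm{Var}(Y)$. In linear models they thus compete with non-Gaussian knockoffs as well.

## 5 Discussion

Our results justify minimizing reconstructability without a model for the response. They also separate the two proposed criteria: the logarithmic ME objective protects almost every feature against every competing allocation, and the MVR objective does not.

Several questions remain. We do not know whether a polynomial-time statistic can achieve Theorem 2.2, and we make no claim that ME knockoffs are best for a fixed statistic such as the lasso. We have not tried to optimize the dependence on $\varepsilon$ and $q$. Finally, our comparisons stay within the knockoffs framework. They do not exclude designs, like those of Li and Fithian (2021), on which all knockoff methods are weak.

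## A Proofs for Section 2

### A.1 Basic properties of votes

Call $J\subset[p]$ *symmetric* if the law of $([\mathbf X,\tilde{\mathbf X}],\mathbf y)$ is invariant under swapping any subset of $J$. Given $|W|$, the signs of the nonzero $W_j$ with $j\in J$ are then independent fair coins. The next lemma holds for any design. Lemma 2.1 is part (iii) with $J=\mathcal H_0$.

**Lemma A.1.** *Let $J$ be symmetric and let $k'=p-|J|$. Then:*

*(i) $\mathbb E\exp(\lambda\sum_{j\in J}\sigma_j)\le2\exp(\lambda^2|J|/2)$ for $\lambda\ge0$, and $\sum_{j\in J}\mu_j\le\sqrt{|J|}$.*

*(ii) $\sum_{j=1}^p\mathbb E\sigma_j^2\le5k'+24$.*

*(iii) $\sum_{j\notin J}\mu_j\ge\max\{(1-q)\mathbb E|\hat S\setminus J|-4,\ 2\mathbb E|\hat S\setminus J|-k'\}$.*

*Proof.* Condition on $|W|$ and list the nonzero signs in $J$ in decreasing order of $|W_j|$, breaking ties by index. The nonzero votes in $J$ form an initial segment of this list. Their sum is therefore at most the running maximum of a simple random walk with $|J|$ steps. By the reflection principle, that maximum is stochastically dominated by the absolute value of the endpoint. This proves (i).

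Let $\nu\ge0$ be the maximum, over initial segments, of $\frac34(\text{number of plus signs})-(\text{number of minus signs})$. Since $(e^{3/16}+e^{-1/4})/2<1$, the maximal inequality for nonnegative supermartingales gives $\mathbb P(\nu\ge x)\le e^{-x/4}$. Hence $\mathbb E\nu\le4$.

Let $a_\pm$ count the votes $\pm1$ inside $J$, and let $b_\pm$ count those outside $J$. By (2),

$$a_-+b_-\le q(a_++b_+),$$

and this also holds when $T=\infty$. Thus $\frac34a_+\le\nu+a_-\le\nu+(a_++k')/2$, so $a_+\le4\nu+2k'$. The number of nonzero votes is at most $\frac32(a_++b_+)\le6\nu+\frac92k'$, which proves (ii).

Finally, $b_-\le qb_++(qa_+-a_-)\le qb_++\nu$, and also $b_-\le k'-b_+$. Since $b_+=|\hat S\setminus J|$, taking expectations of $b_+-b_-$ proves (iii). $\square$

### A.2 A score that orders a Gaussian pair

We use Nelson's (1973) hypercontractive inequality. If $G$ is standard Gaussian, $\rho\in[0,1]$ and $g_\rho(x)=\mathbb E\,g(\sqrt\rho\,x+\sqrt{1-\rho}\,G)$, then $\|g_\rho\|_2\le\|g\|_{1+\rho}$ under the standard Gaussian measure, in every dimension.

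**Lemma A.2.** *Let $(\omega,\omega')$ be an exchangeable pair of vectors in $\mathbb R^d$ with a nondegenerate joint Gaussian law. Let $\zeta$ be an affine function of $\omega$, and suppose that for some $t\ge2$,*

$$\mathrm{Var}\big(\mathbb E[\ell(\omega)\mid\zeta]\big)\le t\,\mathrm{Var}\big(\ell(\omega)\mid\omega'\big)\quad\text{for every linear }\ell.\tag{7}$$

*Let $E$ be a Borel set with $\mathbb P(\omega\in E\mid\omega-\mathbb E[\omega\mid\zeta])\le\eta$ almost surely, where $0<\eta\le1$. Then there is a Borel function $h:\mathbb R^d\to[1,\infty)$ such that, for every $x\in\mathbb R^d$,*

$$\mathbb P\big(h(\omega')\ge h(x)\ \text{ and }\ \{x,\omega'\}\cap E\ne\emptyset\ \big|\ \omega=x\big)\le4\eta^{1/(4t)}.$$

*Proof.* After an affine change of variables, $\omega\sim\mathcal N(0,I)$. Given $\omega=x$, we have $\omega'\sim\mathcal N(\Gamma x,I-\Gamma^2)$ for a symmetric $\Gamma$ with $\|\Gamma\|<1$. Also $\mathbb E[\omega\mid\zeta]=\Pi\omega$ for an orthogonal projection $\Pi$. Condition (7) says that $\Gamma^2\preccurlyeq\Delta^2$, where $\Delta=(I-\Pi/t)^{1/2}$.

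For a matrix $M$ with $\|M\|\le1$, define

$$P_Mf(x)=\mathbb E\,f\big(Mx+(I-MM^\top)^{1/2}G\big).$$

By Jensen's inequality, $P_M$ is a contraction on Gaussian $L^2$. The matrix $\Gamma_0=\Delta^{-1}\Gamma$ has norm at most one, and $P_\Gamma=P_{\Gamma_0}P_\Delta$. Hence $\|P_\Gamma f\|_2\le\|P_\Delta f\|_2$.

The operator $P_\Delta$ holds $(I-\Pi)x$ fixed and acts on $\Pi x$ as in Nelson's inequality, with $\rho=1-1/t$. For almost every value of $(I-\Pi)x$, the corresponding section of $E$ has measure at most $\eta$. Apply Nelson's and Hölder's inequalities on each section, then square and integrate over the sections. This gives

$$\|P_\Gamma(\mathbb I_Ef)\|_2\le\eta^{\frac1{1+\rho}-\frac12}\|f\|_2\le\eta^{1/(4t)}\|f\|_2 .$$

By exchangeability, $P_\Gamma$ is self-adjoint. The operator

$$Lf(x)=\mathbb E\big[(\mathbb I_E(x)+\mathbb I_E(\omega'))f(\omega')\mid\omega=x\big]$$

is therefore the sum of $f\mapsto P_\Gamma(\mathbb I_Ef)$ and its adjoint. Its norm is at most $\lambda=2\eta^{1/(4t)}$. Define

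$$h=\sum_{i\ge0}(2\lambda)^{-i}L^i1 .$$

For each $x$, the density of $\mathcal N(\Gamma x,I-\Gamma^2)$ with respect to $\mathcal N(0,I)$ has a finite $L^2$ norm $c(x)$. By Cauchy–Schwarz, $L^i1(x)\le2c(x)\lambda^{i-1}$ for $i\ge1$, so $h$ is finite everywhere. Monotone convergence gives $Lh=2\lambda(h-1)\le2\lambda h$. By Markov's inequality, the probability in the lemma is at most $Lh(x)/h(x)\le2\lambda$. $\square$

The series also shows that $h$ is jointly measurable when the mean of $\omega$ and the set $E$ depend measurably on a parameter.

### A.3 Proof of Theorem 2.2

Let $N=Rn$. Given $\mathbf x,\mathbf u\in\mathbb R^{N\times p}$ and a response vector $\mathbf y$, form the competitor's knockoffs from $(\mathbf x,\mathbf u)$ by (1). Run the competitor on each of $R$ blocks of $n$ rows, and let $\bar\sigma_j$ be its average vote on $j$. The *flagged set* is

$$\Phi(\mathbf x,\mathbf u,\mathbf y)=\{j\in A:\bar\sigma_j\ge\delta\}.$$

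**Step 1: The statistic.** For $b\subset\mathcal M$, let $\mathbf X^b$ be $\mathbf X$ with the columns in $b$ replaced by those of $\mathbf X^*$. Draw a uniformly random $I_0\subset\mathcal M$, independent of the data, and define the pool

$$\mathcal C=\{b\subset\mathcal M:|b\triangle I_0|\le2r\}.$$

The standard bound on binomial sums gives $|\mathcal C|\le e^{2r\Lambda}$. Give each $b\in\mathcal C$ an independent standard Gaussian matrix $\mathbf U^b$. We abbreviate $\Phi(b)=\Phi(\mathbf X^b,\mathbf U^b,\mathbf y)$ and $h_J(b)=h_J(\mathbf X^b,\mathbf U^b,\mathbf y)$, for score functions $h_J$ defined in Step 2.

Call $b\in\mathcal C$ *certified* if

$$h_{b\triangle c}(b)>h_{b\triangle c}(c)\quad\text{for every }c\in\mathcal C\text{ with }|\Phi(b)\cap(b\triangle c)|\ge\delta r .$$

Let $\hat b$ be a certified member with the largest flagged set, breaking ties at random. Set

$$W_j^*=\begin{cases}+1&j\in\Phi(\hat b)\setminus\hat b,\\-1&j\in\Phi(\hat b)\cap\hat b,\\0&j\notin\Phi(\hat b).\end{cases}$$

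If no member is certified, set $W^*=0$.

The sets $\hat b\triangle I_0$ and $\Phi(\hat b)$ can be computed from the data after swapping $I_0$, without knowing $I_0$. Since $I_0$ is uniform, swapping a set $J$ in the input changes $(\hat b,\Phi(\hat b))$ to $(\hat b\triangle J,\Phi(\hat b))$ in distribution. So $W^*$ is a valid feature statistic.

From now on we condition on $I_0$. Call $a\in\mathcal C$ *faithful* if $a\subset\mathcal H_0$. Swapping a faithful set preserves the law of the data. The set $a_0=I_0\cap\mathcal H_0$ is faithful, because it lies within distance $r$ of $I_0$.

**Step 2: The scores.** Put $\eta=2^{4r}\exp(-\delta^3Rr/4)\le1$. We construct scores such that, for every faithful $a$ and every $b\in\mathcal C\setminus\{a\}$, with $J=a\triangle b$,

$$\mathbb P\Big(h_J(b)\ge h_J(a)\ \text{ and }\ \max\{|\Phi(a)\cap J|,|\Phi(b)\cap J|\}\ge\delta r\Big)\le4\eta^{1/(4t)}.\tag{8}$$

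Fix a nonempty $J\subset\mathcal M$ with $|J|\le4r$, and let $J'=J\cap A$. Fix arbitrary values $\mathbf x_{-J}$ and $\mathbf y$. Consider

$$\omega=(\mathbf X_J,\mathbf U),\qquad\omega'=(\mathbf X_J^*,\mathbf U')$$

under their Gaussian law given $\mathbf X_{-J}=\mathbf x_{-J}$, where $\mathbf U,\mathbf U'$ are independent standard Gaussian matrices. We do not condition on the response; $\mathbf y$ is only a parameter here. The pair is exchangeable. It is nondegenerate because $J\subset\mathcal M$ and $S^*\prec2\Sigma$.

Let $\mathbf Z,\mathbf D$ be the half-sum and half-difference of $\mathbf X$ and the competitor's knockoffs formed from $(\mathbf X,\mathbf U)$. Take

$$\zeta=\mathbf D_{J'},\qquad E=\{\omega:|\Phi\cap J|\ge\delta r\}.$$

If $w$ is randomized, generate its seeds from additional standard Gaussians, and append these to both $\mathbf U$ and $\zeta$.

*Checking (7).* Write $\ell(\omega)=\sum_iX^{(i)}_J\alpha_i+\ell_2(\mathbf U)$, where $X^{(i)}$ is row $i$ of $\mathbf X$. The entries $D_{ij}$ with $j\in J'$ are independent of each other and of $\mathbf X_{-J}$. They have variance $s_j/2$ and covariance $\alpha_{ij}s_j/2$ with $X_J^{(i)}\alpha_i$. Therefore

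$$\mathrm{Var}\big(\mathbb E[\ell\mid\zeta]\big)\le\sum_i\sum_{j\in J'}s_j\alpha_{ij}^2+2\mathrm{Var}(\ell_2).$$

On the other hand, (3) gives, for every $\alpha\in\mathbb R^J$,

$$\mathrm{Var}(X_J\alpha\mid X_{-J},X_J^*)\ \ge\ \min_{\alpha'}\mathrm{Var}(X_J\alpha+X_{-J}\alpha'\mid X^*)\ \ge\ \frac1t\sum_{j\in J'}s_j\alpha_j^2 .$$

Hence $\mathrm{Var}(\ell\mid\omega')\ge t^{-1}\sum_i\sum_{j\in J'}s_j\alpha_{ij}^2+\mathrm{Var}(\ell_2)$. Since $t\ge2$, condition (7) follows.

*Checking that $E$ is small.* The matrices $\mathbf Z$ and $\mathbf D_{-J'}$ are affine in $\omega$ and independent of $\zeta$, so they are functions of $\omega-\mathbb E[\omega\mid\zeta]$. Given this residual, the entries of $\mathbf D_{J'}$ are still independent centered Gaussians. Negating a column of $\mathbf D$ within a block swaps that feature with the competitor's knockoff. The blocks are thus conditionally independent, and $J'$ is symmetric in each, whatever the value of $\mathbf y$.

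For $I\subset J'$ with $|I|\ge\delta r$, Lemma A.1(i) with $\lambda=\delta$ bounds the conditional probability of $I\subset\Phi$ by

$$e^{-\delta^2R|I|}\big(2e^{\delta^2|I|/2}\big)^R\le e^{-\delta^2R|I|/4}\le e^{-\delta^3Rr/4},\tag{9}$$

where we used $\delta^2|I|\ge3$. There are at most $2^{4r}$ such sets, so $E$ has conditional probability at most $\eta$.

Let $h_J$ be the function given by Lemma A.2, with parameters $(\mathbf x_{-J},\mathbf y)$. It does not depend on the law of the response.

To prove (8), swap the faithful set $a$, which lets us assume $a=\emptyset$. The two candidates share $\mathbf X_{-J}$ and $\mathbf y$. Since $\mathbf X^*\perp\!\!\!\perp\mathbf y\mid\mathbf X$, the law of $(\mathbf X_J^*,\mathbf U^b)$ given $(\mathbf X,\mathbf U^a,\mathbf y)$ is the law of $\omega'$ given $\omega=(\mathbf X_J,\mathbf U^a)$. Lemma A.2 holds at every point, so (8) follows.

**Step 3: The winner is nearly correct.** Let $\mathcal G$ be the event that none of the events in (8) occurs. By the choice of $R$,

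$$\mathbb P(\mathcal G^c)\le4e^{4r\Lambda}\,2^{r/t}\,e^{-\delta^3Rr/(16t)}\le4e^{-r}\le\delta .$$

On $\mathcal G$, every faithful member is certified. Hence $|\Phi(\hat b)|\ge|\Phi(a_0)|$.

Call $j\in\Phi(\hat b)$ *bad* if it is null or belongs to $\hat b$. We claim that on $\mathcal G$ there are fewer than $\delta r$ bad features. Otherwise, take a set $I$ of $\lceil\delta r\rceil$ of them and put

$$a=(a_0\setminus I)\cup\big((I\cap\mathcal H_0)\setminus\hat b\big).$$

This set consists of nulls and lies within distance $r+|I|\le2r$ of $I_0$, so it is faithful. By construction, $I\subset J=a\triangle\hat b$. Certification of $\hat b$ then gives $h_J(\hat b)>h_J(a)$, while $\mathcal G$ gives the reverse. This proves the claim.

**Step 4: Counting discoveries.** On $\mathcal G$, all but fewer than $\delta r$ features of $\Phi(\hat b)$ are non-nulls with $W_j^*=1$. If $|\Phi(\hat b)|\ge3\delta r/q$, then (2) holds with $\tau=1$, because $\delta r\ge1$, and all these non-nulls are selected. Whatever the size of $\Phi(\hat b)$, we conclude that on $\mathcal G$,

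$$|\hat S^*\cap\mathcal H_1|\ \ge\ |\Phi(\hat b)|-3\delta r/q\ \ge\ |\Phi(a_0)\cap\mathcal H_1|-3\delta r/q .$$

The votes defining $\Phi(a_0)$ come from $R$ independent runs of the competitor on data with the true law. If $j\in A$ and $\mu_j\ge2\delta$, Chebyshev's inequality gives $\mathbb P(j\notin\Phi(a_0))\le1/(R\delta^2)\le\delta$. Thus $\mathbb P(j\in\Phi(a_0))\ge\mu_j^+-2\delta$ for every $j\in A$. Since $|A\cap\mathcal H_1|\le r$,

$$\mathbb E|\hat S^*\cap\mathcal H_1|\ge\sum_{j\in A\cap\mathcal H_1}\mu_j^+-2\delta r-r\,\mathbb P(\mathcal G^c)-3\delta r/q .$$

This implies (4). $\square$

## B Proofs for Section 3

In Appendices B and C we set $\delta=\varepsilon q/50$ and $r_0=\lceil3/\delta^3\rceil$. We always take $C\ge r_0$.

### B.1 Proofs of Lemma 3.1 and Theorem 3.3

*Proof of Lemma 3.1.* The maximizer $S^*=S_{\mathrm{ME}}$ satisfies $0\prec S^*\prec2\Sigma$. Put $K=(2\Sigma-S^*)^{-1}$. Stationarity gives $K_{jj}=1/s_j^*$. Direct multiplication shows that $V(S^*)^{-1}=\frac12((S^*)^{-1}+K)$, so

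$$\mathrm{Var}(X_j\mid X_{-j},X^*)=1/(V(S^*)^{-1})_{jj}=s_j^* .$$

For feasible $S$,

$$\sum_js_j/s_j^*=\mathrm{Tr}(SK)\le\mathrm{Tr}(2\Sigma K)=p+\mathrm{Tr}(S^*K)=2p.\qquad\square$$

*Proof of Theorem 3.3.* Let $B=\{j:s_j>2(S_{\mathrm{ME}})_{jj}/\varepsilon\}$. By (5), $|B|\le\varepsilon p$. Moreover,

$$V(\gamma S_{\mathrm{ME}})=2\gamma(1-\gamma)S_{\mathrm{ME}}+\gamma^2V(S_{\mathrm{ME}})\succcurlyeq2\gamma(1-\gamma)S_{\mathrm{ME}}.$$

So (3) holds with $A=[p]\setminus B$ and $t=1/(\varepsilon\gamma(1-\gamma))$. Apply Theorem 2.2 with $r=k$, and then Lemma 2.1. If the competitor has power $\pi$, the new power is at least

$$\varphi(\pi)-4/k-5\delta/q-|B\cap\mathcal H_1|/k .$$

Since $k\ge r_0$, we have $4/k+5\delta/q\le\varepsilon$. $\square$

### B.2 Proof of Theorem 3.2

We use the following special case of Theorem 2 of Spielman and Srivastava (2012). If $P$ is an orthogonal projection of rank $d$ on $\mathbb R^f$ and $\theta\in(0,1)$, then $P$ has a principal submatrix of order at least $\lfloor\theta^2d\rfloor$ whose eigenvalues all exceed $(1-\theta)^2d/f$.

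**Lemma B.1.** *Let $S^F$ be the ME matrix for $F$. For every feasible $S$, there is $A\subset F$ with $|F\setminus A|\le4\delta|F|+1$ and $S_A\preccurlyeq4\delta^{-4}\,V((S^F)_A)$.*

*Proof.* We may assume $f=|F|\ge1$. Let $M$ be the $F\times F$ block of $S^F$. Since $(\Sigma^F)^{-1}=(\Sigma^{-1})_{FF}$, a diagonal matrix supported on $F$ is feasible for $\Sigma$ exactly when its $F\times F$ block is feasible for $\Sigma^F$. Applying Lemma 3.1 to $\Sigma^F$ shows that $s_j\le2M_{jj}/\delta$ for all but at most $\delta f$ elements of $F$.

Let $H=2I-M^{1/2}(\Sigma^{-1})_{FF}M^{1/2}\succ0$. By the first claim of Lemma 3.1, $H^{-1}$ has unit diagonal. Hence at most $\delta f$ eigenvalues of $H$ are below $\delta$, and $H\succcurlyeq\delta P$ for a projection $P$ of rank at least $(1-\delta)f$. Restricted invertibility with $\theta=1-\delta$ gives a principal submatrix of $H$ of order at least $(1-3\delta)f-1$, with all eigenvalues at least $\delta^3/2$.

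Let $A$ consist of the indices of this submatrix that satisfy $s_j\le2M_{jj}/\delta$. The matrix $V((S^F)_A)$ vanishes outside $A\times A$. On that block it equals

$$M_{AA}^{1/2}H_{AA}M_{AA}^{1/2}\ \succcurlyeq\ \frac{\delta^3}2M_{AA}\ \succcurlyeq\ \frac{\delta^4}4S_{AA}.\qquad\square$$

For the screening step, run the competitor on $\lceil\delta^{-3}\rceil$ independent samples of size $n$. Let $F$ be the set of features with average vote at least $\delta$.

**Lemma B.2.** *For any design and any response with $k\ge r_0$:*

*(i) $\mathbb P(j\in F)\ge1-\delta$ whenever $\mu_j\ge2\delta$;*

*(ii) $\mathbb E\,\#\{j\in F:\mu_j<\delta/2\}\le21\delta k$.*

*Proof.* The average vote on $j$ has variance at most $\delta^3\mathbb E\sigma_j^2$. Chebyshev's inequality gives (i). It also gives $\mathbb P(j\in F)\le4\delta\,\mathbb E\sigma_j^2$ when $\mu_j<\delta/2$. Summing and using Lemma A.1(ii) proves (ii). $\square$

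*Proof of Theorem 3.2.* Choose $F$ as above and $A$ by Lemma B.1. On fresh observations, apply Theorem 2.2 with

$$S^*=(S^F)_A,\qquad t=4\delta^{-4},\qquad r=\max\{|F|,r_0\}.$$

Here $S^*\prec2\Sigma$ and $\mathcal M=A$. Thus $\Lambda=1$, and the condition $|\mathcal H_1\cap\mathcal M|\le r$ holds automatically. The total sample size is $O(\delta^{-7}n)$.

By Lemma A.1(i), at most $4/\delta^2$ nulls have $\mu_j\ge\delta/2$. Lemma B.2(ii) then gives $\mathbb E|F|\le k+4/\delta^2+21\delta k\le2k$, so $\mathbb Er\le3k$. By Lemmas B.2(i) and 2.1,

$$\mathbb E\sum_{j\in F\cap\mathcal H_1}\mu_j^+\ge\sum_{j\in\mathcal H_1}(\mu_j-2\delta)\ge k\varphi(\pi)-4-2\delta k .$$

Apply (4) conditionally on $F$ and take expectations. Since $\mathbb E|F\setminus A|\le8\delta k+1$,

$$\mathbb E|\hat S^*\cap\mathcal H_1|\ge k\varphi(\pi)-5-10\delta k-15\delta k/q\ge k(\varphi(\pi)-\varepsilon).\qquad\square$$

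### B.3 Proof of Proposition 3.4

**Lemma B.3.** *Let $P$ be the law of $n$ observations with knockoff law $Q$ and $Y\mid X\sim\mathcal N(X\beta,1)$, for any design with finite second moments. For each $J$, there is a law $P_0$ under which $J$ is symmetric and*

$$\mathrm{KL}(P\,\|\,P_0)=\frac n4\sum_{j\in J}\beta_j^2s_j(Q).$$

*Proof.* Let $D=(X-\tilde X)/2$. Obtain $P_0$ by changing the conditional mean of $Y$ to $X\beta-D_J\beta_J$, which is invariant under swaps in $J$. The divergence is $\frac n2\mathbb E(D_J\beta_J)^2$. By swap invariance the $D_j$ are orthogonal, and $\mathbb ED_j^2=s_j(Q)/2$. $\square$

*Proof of Proposition 3.4.* For a large $a\ge3$, let

$$u_j=a^{\lceil j/2\rceil},\qquad\Sigma^{-1}=I+uu^\top,\qquad\beta_j^2=8p^3(1+u_j^2),\qquad Y\mid X\sim\mathcal N(X\beta,1).$$

Each value of $u_j$ occurs twice, so $\Sigma_{jj}=1-u_j^2/(1+\|u\|^2)\in[1/2,1]$. We account for standardization by keeping the weights $\Sigma_{jj}$ in the MVR and SDP objectives. ME is unaffected by rescaling.

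*ME.* The diagonal matrix whose only nonzero entry is $s_j=2/(1+u_j^2)$ is feasible. By (5), $s_j^*\ge1/(p(1+u_j^2))$. Regress $\mathbf y$ on all features and knockoffs with $n=2p+2$. By the formula for the inverse Wishart mean and Lemma 3.1, the coefficients $\hat\beta_j$ and $\hat\beta_{j+p}$ estimate $\beta_j$ and $0$ with mean squared error $1/s_j^*$.

Each error is at least $|\beta_j|/2$ with probability at most $1/(2p^2)$. So with probability at least $1-1/p$, every $W_j=|\hat\beta_j|-|\hat\beta_{j+p}|$ is positive. Since $p\ge1/q$, every feature is then selected.

*MVR.* Fix $F$ and put $K=(2\Sigma^F-S)^{-1}$. MVR minimizes $\sum_{j\in F}\Sigma_{jj}(1/s_j+K_{jj})$, and stationarity gives

$$\Sigma_{jj}/s_j^2=\sum_{i\in F}\Sigma_{ii}K_{ij}^2 .$$

The matrix $\Theta=(\Sigma^F)^{-1}=I+u_Fu_F^\top$ has nonnegative entries. Since $K=\sum_{m\ge0}(\Theta/2)(S\Theta/2)^m$, we have $K_{ij}\ge u_iu_j/2$. Hence $s_j\le3/(u_iu_j)$ for all $i,j\in F$. It follows that $u_j^2s_j\le3/a$ unless $u_j$ is the largest value in $F$.

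*SDP.* Feasibility for $\Sigma^F$ is equivalent to $0\le s_j<2$ together with

$$\sum_{j\in F}\frac{u_j^2s_j}{2-s_j}\le1 .$$

This forces $s_j\le1/5$, so SDP maximizes $\sum_js_j/\Sigma_{jj}$. The partial derivative of the constraint in $s_j$ lies in $[u_j^2/2,u_j^2]$. Suppose that $s_i>0$ and $u_j<u_i$ for some $i,j\in F$. Lowering $s_i$ by a small $\tau$ and raising $s_j$ by $3\tau$ preserves feasibility and improves the objective. Thus $s_i=0$ unless $u_i$ is the smallest value in $F$.

*The power bound.* Condition on the screening data. For either rule, there is a set $J$ of $p-2$ features with $u_j^2s_j\le3/a$. This remains true after restricting to $A$ or multiplying by $\gamma$. Lemma B.3 gives a law $P_0$ under which $J$ is symmetric, with divergence at most $12Np^4/a$.

By Lemma A.1(ii), the expected number of selections under $P_0$ is at most $34$. For large $a$, Pinsker's inequality bounds the total variation distance by $1/p$. The true expected number of selections is then at most $35$. $\square$

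## C Proofs for Section 4

### C.1 Proof of Theorem 4.1

Steps 1, 3 and 4 of Appendix A.3 use Gaussianity only through the generation of the competitor's knockoffs and the bound (8). We repeat them with $A=\mathcal M=[p]$, $t=2$ and $r=k\ge3\chi/\delta^3$. Each of the $\chi$ groups contains $R$ blocks of $n$ rows. The seeds $\mathbf U^b$ now generate knockoffs from the competitor's law. For $j\in C_c$, the average vote $\bar\sigma_j$ uses only the blocks of group $c$.

Take $h_J=\mathbb I(|\Phi\cap J|\ge\delta r)$. The event in (8) is then simply $|\Phi(b)\cap J|\ge\delta r$. As before, we may assume $a=\emptyset$.

In group $c$, the matrix $\mathbf X^b$ is obtained from $\mathbf X$ by redrawing the columns in $J\cap C_c$ from their law given all other columns, independently of $\mathbf y$. Its rows therefore have the correct law, and those columns are null for the data $(\mathbf X^b,\mathbf y)$. So $J\cap C_c$ is symmetric in each block of group $c$. All blocks are independent.

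For $I\subset J$ with $|I|\ge\delta r$, the calculation (9) becomes

$$\mathbb P(I\subset\Phi(b))\le2^{\chi R}e^{-\delta^2R|I|/2}\le e^{-\delta^3Rr/4},$$

because $\delta^2|I|\ge3\chi$. A union bound over $I$ shows that the probability in (8) is at most $\eta$. Thus (4) holds, and Lemma 2.1 completes the proof. $\square$

### C.2 Proof of Lemma 4.2

The valid laws form a convex and weakly compact set, because both marginals are fixed and swap invariance is a closed linear condition. We have

$$v_j(Q)=\inf_g\mathbb E_Q\big(X_j-g(X_{-j},\tilde X)\big)^2,$$

where $g$ ranges over bounded continuous functions. Each expectation is linear in $Q$, and it is weakly continuous because the law of $X_j$ is fixed. So $v_j$ is concave and upper semicontinuous. Redrawing one uniformly chosen coordinate from its conditional law gives valid knockoffs with all $v_j>0$. Hence a maximizer $Q^*$ exists, and all $v_j(Q^*)$ are positive.

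For any valid $Q'$ and $\alpha\in(0,1)$, concavity and optimality give

$$\sum_j\log\big((1-\alpha)v_j(Q^*)+\alpha v_j(Q')\big)\le\sum_j\log v_j(Q^*).$$

Differentiating at $\alpha=0$ yields $\sum_jv_j(Q')/v_j(Q^*)\le p$.

Now let $(X,\tilde X)\sim Q$. Given the unordered pairs $\{X_j,\tilde X_j\}$, the vector $X$ takes an independent uniform element from each pair. Let $X'$ be a conditionally independent copy of $X$ given the pairs, as in the construction of Berti et al. (2021). The law $Q'$ of $(X,X')$ is valid, and

$$v_j(Q')\ge\mathbb E\,\mathrm{Var}(X_j\mid\text{pairs})=\tfrac14\mathbb E(X_j-\tilde X_j)^2=\tfrac12s_j(Q).$$

This proves (6). $\square$

### C.3 Proof of Theorem 4.3

Let $Q$ be the competitor's knockoff law, and write $s_j=s_j(Q)$ and $v_j=v_j(Q^*)$. By (6), the set $B=\{j:s_j>2v_j/\varepsilon\}$ has at most $\varepsilon p$ elements. Obtain $F$ as in Lemma B.2, and let $A=F\setminus B$. On $N=\lceil64\kappa n/(\varepsilon\delta^3)\rceil$ fresh observations, set

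$$W_j^*=\mathbb I(j\in A)\ \mathrm{sign}\Big(\Big|\sum_i\xi_{ij}y_i\Big|-\Big|\sum_i\xi_{ij}^*y_i\Big|\Big).$$

By exchangeability, we can choose the residuals so that swapping $j$ exchanges $\xi_j$ and $\xi_j^*$, while other swaps leave both unchanged. So $W^*$ is a valid statistic given the preliminary sample.

Call $j$ *weak* if $n\beta_j^2s_j\le\delta^2/4$. All nulls are weak. Let $J$ be the set of weak features with $\mu_j\ge\delta/2$. We apply the variational inequality $\mathbb E_Pg\le\mathrm{KL}(P\|P_0)+\log\mathbb E_{P_0}e^g$ to $g=\frac\delta2\sum_{j\in J}\sigma_j$. By Lemmas B.3 and A.1(i),

$$\frac{\delta^2|J|}4\le\frac{\delta^2|J|}{16}+\log2+\frac{\delta^2|J|}8 .$$

Hence $|J|\le12/\delta^2\le4\delta k$. By Lemma B.2(ii), the expected number of weak features in $F$ is at most $25\delta k$.

If $j\notin B$ is not weak, then $\beta_j^2v_j\ge\varepsilon\delta^2/(8n)$. Orthogonality of the residuals gives $\mathbb E[\xi_jY]=\beta_jv_j$ and $\mathbb E[\xi_j^*Y]=0$. Given $j\in A$, Chebyshev's inequality therefore bounds the probability of $W_j^*\ne1$ by $8\kappa/(N\beta_j^2v_j)\le\delta$.

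Let $L$ count the features of $A$ that are weak or have $W_j^*\ne1$. We have shown that $\mathbb EL\le26\delta k$. The other $|A|-L$ features of $A$ are non-null, and they are all selected if $1+L\le q(|A|-L)$. In every case,

$$|\hat S^*\cap\mathcal H_1|\ge|A|-L-(1+L)/q .$$

By Lemmas B.2(i) and 2.1, $\mathbb E|A|\ge k\varphi(\pi)-4-2\delta k-|B\cap\mathcal H_1|$. The power is therefore at least

$$\varphi(\pi)-42\delta/q-|B\cap\mathcal H_1|/k,$$

and $42\delta/q\le\varepsilon$. $\square$
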